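\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Zar}{\operatorname{Zar}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\patch}{\operatorname{patch}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Topological obstructions to Pr\"ufer intersections]{Topological obstructions to Pr\"ufer intersections of valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a set $X$ of valuation rings of a field $F$, let $A(X)$ be the intersection of the rings in $X$. We study when the Zariski topology of $X$ forces $A(X)$ to be a Pr\"ufer domain, with no restriction on ranks. If $X$ is quasicompact and no closed subset of $X$ maps continuously onto an interval, then $A(X)$ is a Pr\"ufer (or B\'ezout) domain with quotient field $F$ exactly when this holds for every irreducible component of $X$. In particular, every compact scattered set has B\'ezout intersection. In the opposite direction, every countable excellent normal local domain of dimension at least three is the intersection of a set of valuation rings that is a Cantor set in the Zariski topology. In dimension three these valuation rings can be taken of rank at most two, while in dimension two every compact set has Pr\"ufer intersection. It follows that a compact, totally disconnected, metrizable space forces a Pr\"ufer intersection if and only if it is countable. For a countable field, every failure of the Pr\"ufer property produces one of two subspaces: the Cantor set or an infinite set with the cofinite topology.
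\end{abstract}

\maketitle

\section{Introduction}

The intersection of finitely many valuation rings of a field $F$ is a B\'ezout domain with quotient field $F$ \cite[(11.11)]{N}. An infinite intersection, on the other hand, can be any subring that is integrally closed in $F$. A basic problem is to find out where between these extremes the Pr\"ufer property is lost. For a nonempty subset $X$ of the Zariski-Riemann space $\Zar(F)$, write $A(X)=\bigcap_{V\in X}V$ and $J(X)=\bigcap_{V\in X}\M_V$, where $\M_V$ is the maximal ideal of $V$. We call $X$ a {\it Pr\"ufer set} if $A(X)$ is a Pr\"ufer domain with quotient field $F$, and we define {\it B\'ezout sets} in the same way. Pr\"ufer sets correspond to the affine schemes in $\Zar(F)$ \cite{OZR}, and they are the setting for the approximation theorems for infinite families of valuations in \cite{ADF,Ers}.

The classical criteria for $X$ to be a Pr\"ufer set are conditions on residue fields \cite{Dre,G2,Roq,Rush}; see \cite{OGeo} for a geometric treatment. Olberding discovered that topological conditions can take their place. He proved in \cite{OCpt} that a quasicompact set $X$ of rank one valuation rings with $J(X)\ne0$ is a B\'ezout set. In \cite[Theorem 5.3]{OTop} he proved that $X$ is a Pr\"ufer set if $J(X)\neq 0$, all but finitely many members of $X$ have rank one, and there are only finitely many minimal patch limit points of $X$. He also showed that, in a countable field, a completely integrally closed local ring $A(X)$ that is not a valuation ring and has $J(X)\ne0$ is represented by a Cantor set in the patch topology \cite[Corollary 3.6]{OTop}. The two criteria depend on the rank one hypothesis. The sets of the first one are compact Hausdorff in the Zariski topology, and this raises the question of whether compactness alone, or any property of the space $X$ alone, is enough. In this article we answer that question.

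In Section 3 we prove a local-global principle that holds in all ranks (Theorem~\ref{main} and Corollary~\ref{components}): {\it if $X$ is quasicompact and no closed subset of $X$ maps continuously onto $[0,1]$, then $X$ is a Pr\"ufer set, or a B\'ezout set, if and only if each of its irreducible components is one.} Thus every compact scattered subset of $\Zar(F)$, and in particular every countable compact subset, is a B\'ezout set (Corollary~\ref{scattered}). The same argument gives short proofs of the two criteria quoted above (Corollary~\ref{old}).

Sections 4 and 5 deal with compact sets that are not scattered. Here the outcome depends on dimension. Every compact set of valuation overrings of an excellent domain of dimension at most two is a Pr\"ufer set (Theorem~\ref{dim two}). By contrast, we prove in Theorem~\ref{Cantor} that {\it every countable excellent normal local domain of dimension $d\geq3$ is the intersection of a set of valuation rings of rank less than $d$ that is a Cantor set in the Zariski topology.} For example, $\mathbb{Q}[x,y,z]_{(x,y,z)}$ is the intersection of a compact Hausdorff set of valuation rings of rank at most two. So the principal ideal theorem of \cite{OCpt} does not extend to rank two, even for Hausdorff sets.

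In Section 6 we combine these results. A compact, totally disconnected, metrizable space has the property that all its copies in Zariski-Riemann spaces are Pr\"ufer sets if and only if it is countable (Theorem~\ref{classification}). If $F$ is countable, the patch closure of every set that is not a Pr\"ufer set contains a Cantor set or an infinite set with the cofinite topology, and each of these two spaces is realized by a set that is not a Pr\"ufer set (Theorem~\ref{forbidden}).

Our main tool is the ratio $v(g)/v(\pi)$ of the values of two elements of $F$, regarded as a continuous function of the valuation. Such functions are familiar from nonarchimedean analytic geometry, and a comparison of the same kind is used in \cite[Section 4]{OCpt} to produce limit points of higher rank. We combine them with the device, going back to Dress, Gilmer and Roquette \cite{Dre,G2,Roq}, of inverting a polynomial expression that has no zeros in the residue fields. The form of the results was suggested by Rudin's theorems that a compact scattered space carries no proper uniform algebra \cite{Rud2}, while the Cantor set does \cite{Rud1}.

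\medskip

{\it Notation and terminology.} Topological terms refer to the Zariski topology unless they are preceded by the word ``patch.'' {\it Compact} means quasicompact and Hausdorff. A space is {\it scattered} if each of its nonempty subsets has an isolated point. An {\it antichain} is a set of pairwise incomparable valuation rings. A {\it representation} of a ring $A$ is a set $X$ with $A=A(X)$. The valuation belonging to a valuation ring $V$ is denoted by $v$.

\section{Slopes and tame sets of valuation rings}

Throughout, $F$ is a field and $\Zar(F)$ is the set of valuation rings with quotient field $F$.

\begin{notation}
For $x_1,\ldots,x_n,f,g\in F$, $W\in\Zar(F)$ and $X\subseteq\Zar(F)$, put
\begin{align*}
\cU(x_1,\ldots,x_n)&=\{V\in \Zar(F):x_1,\ldots,x_n\in V\},\\
\cZ(f)&=\{V\in\Zar(F):f\in\M_V\},\\
X_W&=\{V\in X:V\subseteq W\},\\
X(f,g)&=\{V\in X: f\mbox{ and }g\mbox{ are not both units of }V\}.
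\end{align*}
\end{notation}

The sets $\cU(x_1,\ldots,x_n)$ form a basis for the Zariski topology. The set $\cZ(f)$ is closed, and $X_W$ and $X(f,g)$ are closed in $X$. The {\it patch topology} is generated by the sets $\cU(x)$ and their complements, and it is compact. We write $\patch(X)$ for the patch closure of $X$ and $\lim(X)$ for the set of patch limit points of $X$. Since $\cU(x)$ and $\cZ(x)$ are patch closed, $X$ and $\patch(X)$ have the same $A(-)$ and $J(-)$. A patch closed set $Y$ is a spectral space. Hence each of its members contains a member of the set $\min Y$ of minimal elements, and if $Y$ is an antichain, then the Zariski and patch topologies agree on $Y$. See \cite{Hoc} and \cite[Section 2]{OTop} for these facts.

\begin{lemma}\label{basic}
Let $X$ be a nonempty subset of $\Zar(F)$.
\begin{enumerate}
\item The set $\min(\patch X)$ is a quasicompact antichain that represents $A(X)$.
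\item If $X$ is quasicompact, then every $U\in\patch(X)$ contains a member of $X$.
\item If $X$ is compact and $V_1,V_2,U\in\patch(X)$ with $V_1,V_2\subseteq U$, then $V_1$ and $V_2$ are comparable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An open set that contains $V$ contains all overrings of $V$. So an open cover of $\min(\patch X)$ covers the quasicompact set $\patch(X)$. The rest is clear.

(2) If $U$ contains no member of $X$, then $X$ is covered by finitely many sets $\cU(x)$ with $x\notin U$. The complement of their union is a patch neighborhood of $U$ that misses $X$.

(3) By (2), $V_i$ contains some $V_i'\in X$. If $V_1$ and $V_2$ are incomparable, then $V_1'\ne V_2'$, because the overrings of a valuation ring form a chain. Any two open sets containing $V_1'$ and $V_2'$, respectively, both contain $U$, and so they have a common point in $X$. This is impossible since $X$ is Hausdorff.
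\end{proof}

\begin{notation}
Let $\pi,g\in F^\times$ and $V\in\cZ(\pi)$. The {\it slope} of $g$ at $V$ with respect to $\pi$ is
$$\rho_\pi(g,V)=\sup\{a/b: a,b\in\mathbb{Z},\ b>0,\ b\,v(g)\geq a\,v(\pi)\}\in[-\infty,\infty].$$
We write $V^\pi$ for the localization of $V$ at the prime ideal $\sqrt{\pi V}$. This is the largest overring of $V$ in $\cZ(\pi)$, and its maximal ideal is $\sqrt{\pi V}$.
\end{notation}

\begin{lemma}\label{slopes}
Let $\pi,g\in F^\times$ and $V,V'\in\cZ(\pi)$.
\begin{enumerate}
\item The function $\rho_\pi(g,-)$ is continuous on $\cZ(\pi)$, and $\rho_\pi(g,V)=\rho_\pi(g,V')$ if $V\subseteq V'$.
\item We have $g\in V^\pi$ if and only if $\rho_\pi(g,V)\geq0$.
\item If $V^\pi\neq V'^{\,\pi}$, then these two rings are incomparable, and $V$ and $V'$ have disjoint neighborhoods in $\cZ(\pi)$.
\item For each $x\in F$, the set of $V\in\cZ(\pi)$ with $x\in\sqrt{\pi V}$ is open in $\cZ(\pi)$.
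\end{enumerate}
\end{lemma}

\begin{proof}
For real $r$, the set where the slope is greater than $r$ is the union of the sets $\cU(g^b/\pi^a)\cap\cZ(\pi)$ with $a/b>r$. The set where it is less than $r$ is the union of the sets $\cU(\pi^a/g^b)\cap\cZ(\pi)$ with $a/b<r$. This proves continuity, and the rest of (1) follows because $V$ is in the closure of $\{V'\}$.

For (2), $g\notin V^\pi$ if and only if $1/g\in\sqrt{\pi V}$, which holds if and only if the slope of $g$ is negative. In (3), the rings are incomparable by their maximality in $\cZ(\pi)$. By (2), an element of $V^\pi\setminus V'^{\,\pi}$ has different slopes at $V$ and $V'$, so (1) applies. The set in (4) is the union of the sets $\cU(x^n/\pi)\cap\cZ(\pi)$ for $n\geq1$.
\end{proof}

\begin{definition}
A subset $X$ of $\Zar(F)$ is {\it interval-free} if for all $\pi,g\in F^\times$ the image of $X\cap\cZ(\pi)$ under $\rho_\pi(g,-)$ contains no interval of positive length.
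\end{definition}

If $X$ is quasicompact, these images are compact, so the condition says that they are nowhere dense. Subsets of interval-free sets are interval-free.

\begin{proposition}\label{free}
A quasicompact set $X$ is interval-free in each of the following cases.
\begin{enumerate}
\item No closed subset of $X$ maps continuously onto $[0,1]$.
\item Every member of $X$ has rank one.
\item $X\subseteq\patch(X')$ for a set $X'$ such that $\min(\lim X')$ is countable.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\pi$ and $g$, and write $\rho=\rho_\pi(g,-)$.

(1) If the image of $X\cap\cZ(\pi)$ contains a closed interval, compose $\rho$ with a retraction of $[-\infty,\infty]$ onto that interval.

(2) If $V\in\cZ(\pi)$ has rank one, then $\rho(V)=a/b$ if and only if $g^b/\pi^a$ is a unit of $V$. Hence the fiber of $\rho$ over a rational number $r$ is open in $X\cap\cZ(\pi)$, and the image of its complement is compact. So every rational point of the image is isolated.

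(3) Let $Z=\patch(X')\cap\cZ(\pi)$. By Lemma~\ref{slopes}(1), $\rho(Z\cap\lim X')$ is countable. If $r$ is an accumulation point of $\rho(Z)$, choose $V_n\in Z$ whose slopes are distinct and converge to $r$. A patch limit point of the $V_n$ lies in $Z\cap\lim(X')$ and has slope $r$. Thus $\rho(Z)$ has only countably many accumulation points, and so it contains no interval.
\end{proof}

The following weaker condition is all that is needed for the Pr\"ufer property. The additional generality is used only in Section 4.

\begin{definition}
An element $u\in F^\times$ is {\it tame} on a subset $Y$ of $\Zar(F)$ if there is a monic polynomial $Q\in A(Y)[T]$ of degree $n>0$ with $Q(0)=1$ such that
$$v(Q(u))=n\cdot\min\{0,v(u)\}\quad\mbox{for all }V\in Y.$$
(The equation is automatic if $u$ is not a unit of $V$. Every $u$ is tame on the empty set.) A set $X$ is {\it tame} if for all $f,g\in F^\times$, every nonempty open interval contains a fraction $a/b$ with $b>0$ such that $f^ag^b$ is tame on $X(f,g)$.
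\end{definition}

Subsets of tame sets are tame.

\begin{lemma}\label{free tame}
Every quasicompact interval-free set $X$ is tame. In fact, $a/b$ can be chosen so that $f^ag^b$ is a unit of no member of $X(f,g)$, and then $Q=1+T$ can be used.
\end{lemma}

\begin{proof}
Suppose that $f^ag^b$ is a unit of $V\in X(f,g)$, where $b>0$. Then $f$ is not a unit of $V$. So either $V\in\cZ(f)$ and $\rho_f(g,V)=-a/b$, or $V\in\cZ(1/f)$ and $\rho_{1/f}(g,V)=a/b$. This confines $a/b$ to a union of two nowhere dense sets.
\end{proof}

\section{Pr\"ufer intersections and irreducible components}

Let $t=(t_1,\ldots,t_n)$ be a list of nonzero elements of $F$, and let $Y$ be a nonempty subset of $\Zar(F)$. We say that $t$ is {\it invertible on $Y$} if there are $s_1,\ldots,s_n\in F$ such that
$$\textstyle\sum_i s_it_i=1\quad\mbox{ and }\quad s_it_j\in A(Y)\mbox{ for all }i,j.$$
We say that $t$ is {\it principal on $Y$} if there are $a_1,\ldots,a_n\in F$ such that
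$$\textstyle h=\sum_i a_it_i\ne0\quad\mbox{ and }\quad a_i,\,t_i/h\in A(Y)\mbox{ for all }i.$$
Then $Y$ is a Pr\"ufer set if and only if every list is invertible on $Y$, and $Y$ is a B\'ezout set if and only if every list is principal on $Y$. Each of the two conditions depends on $Y$ only through the membership of finitely many elements in $A(Y)$. In particular, both pass to nonempty subsets of $Y$.

We first show how to produce a nonzero element of $J(Y)$.

\begin{lemma}\label{merge}
Let $Y$ be a nonempty tame set, and let $W\in\Zar(F)$ contain every member of $Y$. If $Y\subseteq\cZ(f_1)\cup\cdots\cup\cZ(f_k)$ for units $f_1,\ldots,f_k$ of $W$, then $J(Y)$ contains a unit of $W$.
\end{lemma}

\begin{proof}
By induction on $k$, it is enough to find a unit $\pi$ of $W$ with $Y(f_1,f_2)\subseteq\cZ(\pi)$, since $f_1$ and $f_2$ can then be replaced by $\pi$. We may assume that $Y(f_1,f_2)$ is nonempty. Choose $a_1/b_1\ne a_2/b_2$ such that $u_i=f_1^{a_i}f_2^{b_i}$ is tame on $Y(f_1,f_2)$, with polynomial $Q_i$ of degree $n_i$. Put
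$$\pi=\frac{u_1^{n_1}}{Q_1(u_1)^2}\cdot\frac{u_2^{n_2}}{Q_2(u_2)^2}.$$
For $V\in Y(f_1,f_2)$ we have $v(\pi)=n_1|v(u_1)|+n_2|v(u_2)|$. This is positive, because $v(f_1)$ and $v(f_2)$ are not both zero and $a_1b_2\ne a_2b_1$. Also, $Q_i(u_i)$ lies in $W$ but not in $\M_V\supseteq\M_W$. So $\pi$ is a unit of $W$.
\end{proof}

The next lemma provides the cutoff functions on which the rest of the section depends.

\begin{lemma}\label{cutoff}
Let $X$ be quasicompact and tame, let $0\ne\pi\in J(X)$, and let $U=V_0^\pi$ for some $V_0\in X$. For each finite subset $G$ of $A(X_U)$ there is $e\in A(X)$ such that
$$1-e\in\M_U\quad\mbox{ and }\quad eG\subseteq A(X).$$
If $X$ is interval-free, then $e$ can be chosen with $e(1-e)\in J(X)$.
\end{lemma}

\begin{proof}
The conditions $e\in A(X)$, $1-e\in\M_U$ and $e(1-e)\in J(X)$ are preserved under products. So we may assume that $G=\{g\}$ with $g\neq0$.

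Let $0\ne f\in U$ and $0<\epsilon<1$. Since $X(\pi,f)=X$, there is $a/b\in(0,\epsilon)$ such that $u=\pi^af^b$ is tame on $X$, say with polynomial $Q$. Put $e(f,\epsilon)=1/Q(u)$. For all $V\in X$ we have $v(e(f,\epsilon))\geq\max\{0,-v(u)\}$. This gives the following properties.
\begin{itemize}
\item[(i)] $e(f,\epsilon)\in A(X)$, and $1-e(f,\epsilon)\in\M_U$ because $u\in\M_U$.
\item[(ii)] $\pi f\,e(f,\epsilon)\in A(X)$, since for each $V\in X$,
$$b\,v(\pi f\,e(f,\epsilon))\geq b\,v(\pi)+b\,v(f)-v(u)=(b-a)v(\pi)>0.$$
\item[(iii)] If $V\in X$ and $\rho_\pi(f,V)<-\epsilon$, then $u\notin V^\pi$, and so $e(f,\epsilon)\in\sqrt{\pi V}$.
\end{itemize}
If $X$ is interval-free, we choose $u$ and $Q=1+T$ as in Lemma~\ref{free tame}. Then $e(f,\epsilon)(1-e(f,\epsilon))=u/(1+u)^2\in J(X)$.

Let $Z=\{V\in X:g\notin V\}$. This set is closed in $X$, hence quasicompact, and it is disjoint from $X_U$. If $V\in Z$, then $V^\pi\ne U$, so by Lemma~\ref{slopes} there is $f\in U$ with $\rho_\pi(f,V)<0$. By (iii), $e(f,\epsilon)\in\sqrt{\pi V}$ for small $\epsilon$. By Lemma~\ref{slopes}(4) and quasicompactness, some finite product $e'$ of elements of the form $e(f,\epsilon)$ lies in $\pi V$ for every $V\in Z$.

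Since $g\in V_0\subseteq U$, we may put $e=e'\,e(g,1/2)$. Then $eg\in V$ for $V\in Z$ by (ii), and $eg\in V$ for $V\in X\setminus Z$ because $g\in V$.
\end{proof}

\begin{proposition}\label{glue}
Let $X$ be nonempty, quasicompact and tame, and let $0\ne\pi\in J(X)$. If a list $t$ is invertible on $X_U$ for every $U\in\{V^\pi:V\in X\}$, then $t$ is invertible on $X$. If $X$ is interval-free, the same is true with ``principal'' in place of ``invertible.''
\end{proposition}

\begin{proof}
Write $A=A(X)$ and $I=t_1A+\cdots+t_nA$. For each $U$, apply Lemma~\ref{cutoff} to the finitely many elements of $A(X_U)$ that occur in the definition of invertible, respectively principal, and call the resulting element $e_U$. If $V\in X$ and $U=V^\pi$, then $1-e_U\in\sqrt{\pi V}$. By Lemma~\ref{slopes}(4), there are finitely many of these elements, say $e_1,\ldots,e_k$, such that
\begin{equation}\label{product}
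(1-e_1)\cdots(1-e_k)\in J(X).
\end{equation}

In the invertible case, $e_U=\sum_i(e_Us_i)t_i$ belongs to the ideal $I\,(A:_FI)$ of $A$. This ideal therefore contains $1-(1-e_1)\cdots(1-e_k)$, which is a unit of $A$ by (\ref{product}). So $t$ is invertible on $X$.

In the principal case we may assume that $e_j(1-e_j)\in J(X)$. Let $h_j$ be the generator that belongs to $e_j$. By the choice of $e_j$, we have $e_jh_j\in I$, and $IV=e_jh_jV$ whenever $e_j$ is a unit of $V\in X$. Put
$$d_j=e_j\prod_{i<j}(1-e_i)\quad\mbox{ and }\quad h=\sum_{j=1}^k d_je_jh_j\in I.$$
Let $V\in X$. Each $e_j$ is congruent to $0$ or $1$ modulo $\M_V$, and by (\ref{product}) at least one is congruent to $1$. If $j$ is the first such index, then $d_j$ is a unit of $V$ and $d_i\in\M_V$ for $i\ne j$. Hence $hV=IV$. It follows that $t_i/h\in A$ for all $i$, so $t$ is principal on $X$.
\end{proof}

\begin{theorem}\label{main}
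Let $X$ be a nonempty quasicompact subset of $\Zar(F)$.
\begin{enumerate}
\item If $X$ is tame, then $X$ is a Pr\"ufer set if and only if every irreducible component of $X$ is a Pr\"ufer set.
\item If $X$ is interval-free, then $X$ is a B\'ezout set if and only if every irreducible component of $X$ is a B\'ezout set.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (1). The proof of (2) is obtained by writing ``principal'' for ``invertible.'' One direction is clear. Suppose that every irreducible component of $X$ is a Pr\"ufer set, but that some list $t$ is not invertible on $X$. Let $\mathcal B$ be the set of $W\in\Zar(F)$ such that $X_W$ is nonempty and $t$ is not invertible on $X_W$. Then $F\in\mathcal B$.

\smallskip

{\sc Claim 1.} $\mathcal B$ has a minimal element.

\smallskip

Let $\{W_\alpha\}$ be a chain in $\mathcal B$. Its intersection $W$ is a valuation ring of $F$, and $X_W$ is the intersection of the chain of closed sets $X_{W_\alpha}$. By quasicompactness $X_W$ is nonempty, and every open set that contains $X_W$ contains some $X_{W_\alpha}$. So every finite subset of $A(X_W)$ lies in some $A(X_{W_\alpha})$. Hence $W\in\mathcal B$, and Zorn's Lemma proves the claim.

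\smallskip

Let $W$ be minimal in $\mathcal B$, and let $Y=X_W$. The set $Y$ is quasicompact and tame.

\smallskip

{\sc Claim 2.} $J(Y)$ contains a unit $\pi$ of $W$.

\smallskip

Since $Y$ is not a Pr\"ufer set, it lies in no irreducible component of $X$, so it is reducible. Thus there are basic open sets $\cU(x_1,\ldots,x_l)$ and $\cU(x_{l+1},\ldots,x_k)$ that both meet $Y$ but have no common point in $Y$. All the $x_i$ belong to $W$, and every $V\in Y$ omits some $x_i$. An element that is omitted by $V$ is a unit of $W$, because $\M_W\subseteq V$. So $Y$ is covered by the sets $\cZ(1/x_i)$ for which $x_i$ is a unit of $W$, and the claim follows from Lemma~\ref{merge}.

\smallskip

Let $V\in Y$ and $U=V^\pi$. Both $U$ and $W$ are overrings of $V$, and $\pi$ is a unit of $W$ but not of $U$. Hence $U\subsetneq W$. By the minimality of $W$, the list $t$ is invertible on $X_U=Y_U$. Proposition~\ref{glue} now shows that $t$ is invertible on $Y$, a contradiction.
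\end{proof}

By Proposition~\ref{free}(1) and Lemma~\ref{free tame}, we obtain a statement whose hypothesis involves only the space $X$.

\begin{corollary}\label{components}
Let $X$ be a nonempty quasicompact subset of $\Zar(F)$ such that no closed subset of $X$ maps continuously onto $[0,1]$. (This holds, for example, if $|X|<2^{\aleph_0}$.) Then $X$ is a Pr\"ufer set, or a B\'ezout set, if and only if every irreducible component of $X$ is one. \qed
\end{corollary}

\begin{corollary}\label{scattered}
If $X$ is a nonempty compact scattered subset of $\Zar(F)$, then $A(X)$ is a B\'ezout domain with quotient field $F$. In particular, this holds if $X$ is compact and countable.
\end{corollary}

\begin{proof}
A continuous real function on a compact scattered space has countable image \cite{Rud2}, and the irreducible components of a Hausdorff space are its points. So Corollary~\ref{components} applies. A countable compact space is scattered by the Baire Category Theorem.
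\end{proof}

Statement (1) of the next corollary is the principal ideal theorem of \cite{OCpt}. Statement (2), with ``Pr\"ufer'' in place of ``B\'ezout,'' is part of \cite[Theorem 5.3]{OTop}.

\begin{corollary}\label{old}
A nonempty set $X$ with $J(X)\ne0$ is a B\'ezout set in each of the following cases.
\begin{enumerate}
\item $X$ is quasicompact and all its members have rank one.
\item $\min(\lim X)$ is finite and all but finitely many members of $X$ have rank one.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $Y=X$ in case (1) and $Y=\min(\patch X)$ in case (2), and let $0\ne\pi\in J(Y)$. By Lemma~\ref{basic}(1) and Proposition~\ref{free}, $Y$ is a quasicompact interval-free antichain that represents $A(X)$. All but finitely many of its members have rank one. If $V\in Y$ has rank one, then $V=V^\pi$, so Lemma~\ref{slopes}(3) separates $V$ from each other member of $Y$ by disjoint neighborhoods. An irreducible subset of $Y$ with more than one point therefore has no member of rank one, and so it is finite. A finite antichain is discrete. Thus the irreducible components of $Y$ are points, and Theorem~\ref{main}(2) applies.
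\end{proof}

\section{Compact sets of valuation overrings in dimension two}

For a domain $D$ with quotient field $F$, let $\Zar(D)$ be the set of $V\in\Zar(F)$ that contain $D$. A compact subset of $\Zar(D)$ need not be interval-free. We show that in dimension two it is still tame.

\begin{theorem}\label{dim two}
If $D$ is an excellent domain of dimension at most two, then every nonempty compact subset $X$ of $\Zar(D)$ is a Pr\"ufer set.
\end{theorem}

\begin{proof}
By Theorem~\ref{main}(1), it suffices to show that $X$ is tame. Let $f,g\in F^\times$ and $Y=X(f,g)$. By resolution of singularities of excellent surfaces \cite{Lip} and embedded resolution of curves \cite[Tag 0BIC]{Stacks}, there is a regular scheme $S$, proper and birational over $D$, on which the zeros and poles of $f$ and $g$ lie in a strict normal crossings divisor $E$. In each $U\in\patch(Y)$ one of $f,g$ is not a unit, so the center of $U$ on $S$ lies in $E$.

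Call a rational number {\it wild} if, when it is written as $a/b$ in lowest terms with $b>0$, the element $u=f^ag^b$ is not tame on $Y$.

\smallskip

{\sc Claim 1.} If $a/b$ is wild, then there is $U\in\patch(Y)$ such that $u$ is a unit of $U$, and either the center of $U$ on $D$ is not maximal, or the residue of $u$ is transcendental over the residue field of that center.

\smallskip

The set of $U\in\patch(Y)$ in which $u$ is a unit is patch closed. So the primes $\{Q\in D[T]:Q(u)\in\M_U\}$ for these $U$ form a patch closed subset of $\Spec D[T]$. If the claim fails, all of these primes are maximal and lie over maximal ideals of $D$. Since $D[T]$ is Noetherian, a patch closed set of maximal ideals is finite. Each of these ideals contains a monic polynomial. If $P$ is the product of these polynomials, then $Q=1+TP$ shows that $u$ is tame on $Y$. This proves Claim 1.

\smallskip

At a point $x\in E$ of codimension two, choose regular parameters $y,z$ such that $f$ and $g$ are units times Laurent monomials in $y,z$. Let $\lambda=c/d$ be a positive rational number in lowest terms. Suppose that a valuation ring $U$ dominates $\cO_{S,x}$ and that $z^d/y^c$ is a unit of $U$ whose residue is transcendental over the residue field of $x$. Given $0\ne h\in\cO_{S,x}$, write $h$ modulo a sufficiently high power of the maximal ideal as a sum of distinct monomials $y^iz^j$ with unit coefficients. The terms of least weight cannot cancel, so the value of $h$ is $\min(i+\lambda j)$ times the value of $y$. Hence $U$ is determined by $x$ and $\lambda$, and we denote it by $U_{x,\lambda}$. The same expansion serves for all rational weights near $\lambda$. So if the value of $y$ is normalized to be $1$, then the value of a fixed $h\in F^\times$ in $U_{x,\lambda}$ is a continuous function of $\lambda$.

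\smallskip

{\sc Claim 2.} For all but finitely many wild $a/b$, the ring $U$ of Claim 1 is $U_{x,\lambda}$, where $x$ is one of the finitely many crossing points of $E$ and $\lambda$ is a nonconstant fractional linear function of $a/b$ that depends only on $x$.

\smallskip

Let $x$ be the center of $U$ on $S$. If $x$ is the generic point of a component of $E$, then $U=\cO_{S,x}$, and the equation $v(u)=0$ determines $a/b$. This accounts for finitely many values of $a/b$.

Otherwise $x$ has codimension two. By the dimension inequality \cite[Theorem 15.5]{Mat}, $x$ lies over a maximal ideal of $D$ and is residually algebraic over it. So the residue of $u$ is transcendental over the residue field of $x$. Let $\mu_f,\mu_g\in\mathbb{Z}^2$ be the exponent vectors of $f$ and $g$ at $x$. They are not both zero, and only finitely many such pairs occur on $S$. Now $u$ is a unit of $\cO_{S,x}$ times $y^mz^n$, where $(m,n)=a\mu_f+b\mu_g$. The residue of $u$ is transcendental, so $(m,n)\ne(0,0)$. Since $v(y^mz^n)=0$, we have $mn<0$. Thus $x$ is a crossing point and $U=U_{x,\lambda}$ with $\lambda=-m/n$. Finally, $\mu_f$ and $\mu_g$ are linearly independent, since otherwise both would be rational multiples of $(m,n)$, and $f$ and $g$ would be units of $U$. This proves Claim 2.

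\smallskip

Suppose that all rational numbers in some open interval are wild. A finite union of nowhere dense sets is nowhere dense. So by Claim 2 there is a crossing point $x$ such that
$$\Lambda=\{\lambda:U_{x,\lambda}\in\patch(Y)\}$$
is dense in some open interval. Choose $\lambda=c/d\in\Lambda$ in that interval. Let $V^+$ be a patch limit point of a sequence $U_{x,\lambda_i}$ with $\lambda_i\in\Lambda$ strictly decreasing to $\lambda$. Define $V^-$ in the same way from a strictly increasing sequence. By the continuity of values, $V^+$ and $V^-$ are contained in $U_{x,\lambda}$. They are incomparable, because $z^d/y^c\in\M_{V^+}$ and $y^c/z^d\in\M_{V^-}$. All three rings are in $\patch(X)$, which contradicts Lemma~\ref{basic}(3). Therefore $X$ is tame.
\end{proof}

\section{Cantor representations in dimension at least three}

In this section $(D,\m)$ is a countable excellent normal local domain of dimension $d\geq3$, with quotient field $F$ and residue field $k$. We construct a compact representation of $D$ as the intersection of a descending sequence of patch closed sets.

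A {\it model} is an integral scheme $S$ that is projective and birational over $D$. Its closed fiber $S_0$ is projective over $k$ and has dimension at most $d-1$. The map $c_S:\Zar(D)\to S$ that sends a valuation ring to its center is continuous in the Zariski and patch topologies. For a height one prime $P$ of $D$, let $H_P(S)$ be the closure of the center of the valuation ring $D_P$. Every point of $H_P(S)$ is the center of a valuation ring contained in $D_P$, and a morphism of models $S'\to S$ maps $H_P(S')$ onto $H_P(S)$. See \cite[Chapter VI, Section 17]{ZS} for the basic properties of models.

We need two observations. The first follows from the principal ideal theorem of Krull and the dimension formula \cite[Theorem 15.6]{Mat}, applied to the birational projective $D/P$-scheme $H_P(S)$. The second follows from homogeneous prime avoidance.
\begin{itemize}
\item[(a)] If $E\subseteq S_0$ is the support of an effective Cartier divisor on $S$, then every irreducible component of $H_P(S)\cap E$ has dimension $d-2$.
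\item[(b)] If $E\subseteq S_0$ is closed and $\Phi$ is a finite set of closed points, then there is a closed set $\Lambda\subseteq E$ of dimension at most one that misses $\Phi$ and meets every closed subset of $E$ of dimension at least $d-2$.
\end{itemize}
Indeed, in (b) we embed $S_0$ in a projective space and cut $E$ by $d-2$ hypersurfaces, each of which misses $\Phi$ and contains no component of the previous intersection. Avoiding $\Phi$ requires at least one hypersurface, and this is where we use $d\geq3$.

\begin{definition}
A {\it barrier} is a pair $(S,T)$, where $S$ is a model and $T$ is a constructible subset of $S_0$ whose closure has dimension at most one and which meets $H_P(S)$ for every height one prime $P$ of $D$.
\end{definition}

For example, $(\Spec D,\{\m\})$ is a barrier. The next lemma shows that a barrier can be cut apart at finitely many points.

\begin{lemma}\label{cut}
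Let $(S,T)$ be a barrier, let $N\subseteq T$ be a finite set of closed points, and let $S''$ be a model. Let $V_0\in\Zar(D)$ dominate $D$ and have residue field algebraic over $k$. Then there is a barrier $(S',T')$, where $S'$ dominates $S''$ and has a morphism $p:S'\to S$, such that:
\begin{enumerate}
\item $p(T')\subseteq T$;
\item no point of $T'\cap p^{-1}(N)$ is a specialization of a point of $T'\setminus p^{-1}(N)$;
\item the center of $V_0$ on $S'$ is not in $T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The center of $V_0$ on each model is a closed point. Let $\Gamma$ be the union of the one-dimensional components of the closure of $T$. If (2) holds for a larger finite set of closed points of $T$, then it holds for $N$. So we may assume that $N$ contains the finite set $T\setminus\Gamma$, a point of each component of $\Gamma$, and the center of $V_0$ if that center is in $T$.

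Let $S'$ be a model that dominates $S''$ and the blowups of $S$ along $N$ and along $\Gamma$. Then $p^{-1}(N)$ and $p^{-1}(\Gamma)$ are supports of effective Cartier divisors. Choose $\Lambda_1\subseteq p^{-1}(\Gamma)$ as in (b), and put
$$T_1=\Lambda_1\cap p^{-1}(T\setminus N).$$
Since $\dim\Lambda_1\leq1$, the closure of $T_1$ meets $p^{-1}(N)$ in a finite set of closed points. By (b) we can choose $\Lambda_2\subseteq p^{-1}(N)$ so that it misses these points and the center of $V_0$. Put $T'=T_1\cup\Lambda_2$. This is a constructible set whose closure has dimension at most one, and it satisfies (1), (2) and (3).

It remains to show that $T'$ meets $H'=H_P(S')$ for each height one prime $P$. Let $H=H_P(S)$. If $H$ meets $N$, then $H'\cap p^{-1}(N)$ is nonempty. By (a) it has dimension $d-2$, so it meets $\Lambda_2$.

Suppose that $H$ misses $N$. Then $H$ contains no component of $\Gamma$, so $H\cap\Gamma$ is a finite set of closed points. Since $H$ meets $T$, one of these points, say $x$, is in $T\setminus N$. The set $H'\cap p^{-1}(x)$ is nonempty, and it is a union of irreducible components of $H'\cap p^{-1}(\Gamma)$. By (a) it has dimension $d-2$, so it meets $\Lambda_1$. A point of this intersection lies over $x$ and hence belongs to $T_1$.
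\end{proof}

The following lemma is needed only to control ranks. Recall that every valuation overring of $D$ has rank at most $d$.

\begin{lemma}\label{top rank}
Only countably many valuation rings of rank $d$ in $\Zar(D)$ dominate $D$, and each has residue field algebraic over $k$.
\end{lemma}

\begin{proof}
Let $V$ be such a ring, with prime ideals $0=\mathfrak p_0\subsetneq\cdots\subsetneq\mathfrak p_d$. Choose $x_i\in\mathfrak p_i\setminus\mathfrak p_{i-1}$, and put $B=D[x_1,\ldots,x_d]$ and $\mathfrak q_i=\mathfrak p_i\cap B$. The $\mathfrak q_i$ are distinct. By the dimension inequality, $\mathfrak q_d$ has height $d$ and its residue field is algebraic over $k$. Hence each ring $(B/\mathfrak q_{i-1})_{\mathfrak q_i}$ has dimension one.

By the Krull-Akizuki Theorem \cite[Theorem 11.7]{Mat}, a one-dimensional Noetherian local domain is dominated by only finitely many valuation rings of a given finite extension of its quotient field, and their residue field extensions are finite. By induction on $i$, the ring $B$ and the chain $(\mathfrak q_i)$ therefore leave only finitely many possibilities for $V_{\mathfrak p_i}$, and the residue field of $V_{\mathfrak p_i}$ is finite over that of $B_{\mathfrak q_i}$. There are only countably many choices for $B$ and the chain.
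\end{proof}

\begin{theorem}\label{Cantor}
Let $D$ be a countable excellent normal local domain of dimension $d\geq3$. There is a patch closed antichain $X\subseteq\Zar(D)$ such that $D=A(X)$, every member of $X$ dominates $D$ and has rank less than $d$, and $X$ is homeomorphic to the Cantor set in the Zariski topology.
\end{theorem}

\begin{proof}
Let $f_1,f_2,\ldots$ enumerate $F^\times$, and let $V_1,V_2,\ldots$ enumerate, possibly with repetitions, the valuation rings of Lemma~\ref{top rank}. We construct barriers $(S_n,T_n)$, starting from $(\Spec D,\{\m\})$ for $n=0$, such that the patch closed sets $\Sigma_n=c_{S_n}^{-1}(T_n)$ have the following properties for $n\geq1$.
\begin{itemize}
\item[(i)] $\Sigma_n\subseteq\Sigma_{n-1}$ and $V_n\notin\Sigma_n$.
\item[(ii)] There are no $V\subseteq U$ in $\Sigma_n$ with $f_n\in U\setminus V$.
\end{itemize}

Suppose that $(S_{n-1},T_{n-1})$ is given. Apply Lemma~\ref{cut} with $N=\emptyset$, with $V_0=V_n$, and with a model $S''$ on which $f_n$ defines a morphism to $\mathbb P^1_D$. Call the resulting barrier $(S,T)$. Let $\Pi\subseteq S$ be the closed set where this morphism takes the value $\infty$, so that $f_n\notin V$ if and only if $c_S(V)\in\Pi$. Let $N$ be the set of points of $T\cap\Pi$ that are specializations of points of $T\setminus\Pi$. Since the closure of $T$ has dimension at most one, $N$ is a finite set of closed points. Apply Lemma~\ref{cut} to $(S,T)$ and $N$, and call the result $(S_n,T_n)$.

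Property (i) is clear. Suppose that $V\subseteq U$ are in $\Sigma_n$ and $f_n\in U\setminus V$. On every model the center of $V$ is a specialization of the center of $U$. So $c_S(V)\in N$ and $c_S(U)\notin N$, and this contradicts Lemma~\ref{cut}(2). Thus (ii) holds.

Let $X'=\bigcap_n\Sigma_n$. This set is patch closed, and by (ii) it is an antichain. Its members dominate $D$, and by (i) they have rank less than $d$. Let $P$ be a height one prime of $D$. Since $T_n$ meets $H_P(S_n)$, each $\Sigma_n$ meets the patch closed set $\{V:V\subseteq D_P\}$. By patch compactness, so does $X'$. Therefore
$$D\subseteq A(X')\subseteq\bigcap_PD_P=D.$$

Finally we use \cite[Corollary 3.6]{OTop}. It states that if $F$ is countable, $A(X')$ is a completely integrally closed local ring that is not a valuation ring of $F$, and $J(X')\ne0$, then $\lim(X')$ contains a patch closed representation $X$ of $A(X')$ that is a Cantor set in the patch topology. These hypotheses hold here. Since $X\subseteq X'$ is a patch closed antichain, its Zariski and patch topologies agree.
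\end{proof}

\begin{corollary}\label{threshold}
Let $D$ be a countable excellent domain.
\begin{enumerate}
\item Every nonempty compact subset of $\Zar(D)$ is a Pr\"ufer set if and only if $\dim D\leq2$.
\item If $D$ is normal and local, then $D$ has a compact representation in $\Zar(D)$ if and only if $\dim D\ne2$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), use Theorem~\ref{dim two} if $\dim D\leq 2$. Otherwise apply Theorem~\ref{Cantor} to the localization of the normalization of $D$ at a prime of height three. For (2), a normal local domain of dimension at most one is a valuation ring, and one of dimension two is not a Pr\"ufer domain. So the same two theorems apply.
\end{proof}

\begin{remark}
Taking $d=3$ in Theorem~\ref{Cantor} shows that ``rank one'' cannot be replaced by ``rank at most two'' in Corollary~\ref{old}(1), even if $X$ is assumed to be Hausdorff. The theorem also shows that the hypothesis on maps onto $[0,1]$ cannot be omitted from Corollary~\ref{components}. Moreover, the weakest form of approximation fails for these sets. If $X$ is split into two nonempty open and closed parts, then no element of $F$ has residue $0$ on one part and residue $1$ on the other, since it would be an element $e$ of $D$ with $e,1-e\in\m$.
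\end{remark}

\section{Spaces that force a Pr\"ufer intersection}

We can now say which compact, totally disconnected, metrizable spaces guarantee the Pr\"ufer property.

\begin{theorem}\label{classification}
The following are equivalent for a nonempty, compact, totally disconnected, metrizable space $K$.
\begin{enumerate}
\item $K$ is countable.
\item For every field $F$, every subspace of $\Zar(F)$ homeomorphic to $K$ is a B\'ezout set.
\item For every field $F$ and every subspace $X$ of $\Zar(F)$ homeomorphic to $K$, the ring $A(X)$ is a Pr\"ufer domain.
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary~\ref{scattered} gives (1) $\Rightarrow$ (2), and (2) $\Rightarrow$ (3) is clear.

Suppose that $K$ is uncountable. Then $K$ contains a Cantor set $C$, and there is a continuous retraction $r:K\to C$ \cite[2.8, 6.5 and 7.8]{Kec}. Let $D=\mathbb Q[x,y,z]_{(x,y,z)}$, with quotient field $F_0$. By Theorem~\ref{Cantor} we may identify $C$ with a patch closed antichain in $\Zar(F_0)$ that represents $D$. Let $N_1,N_2,\ldots$ enumerate, possibly with repetitions, the open and closed subsets of $K$ that miss $C$. Let $F=F_0(y_1,y_2,\ldots)$, where the $y_i$ are indeterminates.

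For $q\in K$, let $W_q$ be the valuation ring of the lexicographic monomial valuation of $F/F_0$ in which $y_i$ has positive value if $q\notin N_i$ and negative value if $q\in N_i$. Its residue field is $F_0$. Let $V_q$ be the preimage in $W_q$ of the valuation ring $r(q)$ of $F_0$, and put $X=\{V_q:q\in K\}$.

An element $h\in F$ involves only finitely many $y_i$. So whether $h\in W_q$, and if so the residue of $h$, are locally constant in $q$. It follows that $q\mapsto V_q$ is continuous for the patch topology.

Let $q\ne q'$. If $r(q)\ne r(q')$, then $V_q\cap F_0$ and $V_{q'}\cap F_0$ are incomparable. Otherwise one of the two points, say $q$, is not in $C$, and some $N_i$ contains $q$ but not $q'$. Then $y_i\in V_{q'}\setminus V_q$ and $1/y_i\in V_q\setminus V_{q'}$. Thus $X$ is a patch closed antichain, and it is homeomorphic to $K$ in both topologies.

For $q\in C$ the ring $W=W_q$ does not depend on $q$. The residue map of $W$ sends $A(X)$ into $A(C)=D$, and it sends $A(X)$ onto $D$ because $D\subseteq A(X)$. Since $D$ is not a Pr\"ufer domain, neither is $A(X)$. Hence (3) fails.
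\end{proof}

Our last result applies to arbitrary sets of valuation rings of a countable field.

\begin{theorem}\label{forbidden}
Let $F$ be a countable field, and let $X$ be a nonempty subset of $\Zar(F)$ that is not a Pr\"ufer set. Then $\min(\patch X)$ has a subspace that is homeomorphic, in the Zariski topology, to one of the following:
\begin{enumerate}
\item a countably infinite set with the cofinite topology;
\item the Cantor set.
\end{enumerate}
Conversely, each of these two spaces is homeomorphic to a set of valuation rings of a countable field whose intersection is not a Pr\"ufer domain.
\end{theorem}

\begin{proof}
By Lemma~\ref{basic}(1), $Y=\min(\patch X)$ is a quasicompact antichain that is not a Pr\"ufer set. It is a $T_1$ space with a countable basis.

Suppose that $Y$ is countable. By Corollary~\ref{components}, some irreducible component $Y'$ of $Y$ has more than one point. Then every nonempty open subset of $Y'$ is infinite. Let $O_1,O_2,\ldots$ be a basis of nonempty open subsets of $Y'$, and choose distinct points $V_n\in O_1\cap\cdots\cap O_n$. The subspace $\{V_n:n\geq1\}$ has the cofinite topology.

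Suppose that $Y$ is uncountable. In the patch topology, $\patch(X)$ is compact and metrizable. For $f\in F$, let $G_f$ be the set of $U\in\patch(X)$ that contain both $f$ and some $V\in\patch(X)$ with $f\notin V$. The set of all overrings of members of a quasicompact set is quasicompact, and so by Lemma~\ref{basic}(2) it is patch closed. Hence $G_f$ is patch closed, and $Y=\patch(X)\setminus\bigcup_fG_f$ is an uncountable $G_\delta$ set in the patch topology. So $Y$ contains a Cantor set in the patch topology \cite[3.11 and 6.5]{Kec}. This subset is a patch closed antichain, so it is also a Cantor set in the Zariski topology.

For the converse, the localizations of $\mathbb Q[x,y]$ at its height one primes form a space of type (1), and their intersection is $\mathbb Q[x,y]$. Theorem~\ref{Cantor} provides a space of type (2).
\end{proof}

\begin{remark}
Countability is used in an essential way in the proof of Theorem~\ref{Cantor}, and we do not know whether $\mathbb C[x,y,z]_{(x,y,z)}$ has a compact representation. We also do not know what replaces Theorem~\ref{classification} for spaces that are not metrizable. Corollary~\ref{scattered} settles the scattered ones.
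\end{remark}

\begin{thebibliography}{99}

\bibitem{ADF} S. Anscombe, P. Dittmann and A. Fehm, Approximation theorems for spaces of localities, Math. Z. 296 (2020), 1471--1499.

\bibitem{Dre} A. Dress, Lotschnittebenen mit halbierbarem rechtem Winkel, Arch. Math. 16 (1965), 388--392.

\bibitem{Ers} Yu. L. Ershov, {\it Multi-valued fields}, Kluwer Academic/Plenum, New York, 2001.

\bibitem{G2} R. Gilmer, Two constructions of Pr\"ufer domains, J. Reine Angew. Math. 239/240 (1969), 153--162.

\bibitem{Hoc} M. Hochster, Prime ideal structure in commutative rings, Trans. Amer. Math. Soc. 142 (1969), 43--60.

\bibitem{Kec} A. S. Kechris, {\it Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, New York, 1995.

\bibitem{Lip} J. Lipman, Desingularization of two-dimensional schemes, Ann. of Math. (2) 107 (1978), 151--207.

\bibitem{Mat} H. Matsumura, {\it Commutative ring theory}, Cambridge University Press, 1986.

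\bibitem{N} M. Nagata, {\it Local rings}, Interscience, New York, 1962.

\bibitem{OGeo} B. Olberding, On the geometry of Pr\"ufer intersections of valuation rings, Pacific J. Math. 273 (2015), 353--368.

\bibitem{OZR} B. Olberding, Affine schemes and topological closures in the Zariski-Riemann space of valuation rings, J. Pure Appl. Algebra 219 (2015), 1720--1741.

\bibitem{OCpt} B. Olberding, A principal ideal theorem for compact sets of rank one valuation rings, J. Algebra 489 (2017), 399--426; arXiv:1708.02546.

\bibitem{OTop} B. Olberding, On the topology of valuation-theoretic representations of integrally closed domains, arXiv:1710.01774.

\bibitem{Roq} P. Roquette, Principal ideal theorems for holomorphy rings in fields, J. Reine Angew. Math. 262/263 (1973), 361--374.

\bibitem{Rud1} W. Rudin, Subalgebras of spaces of continuous functions, Proc. Amer. Math. Soc. 7 (1956), 825--830.

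\bibitem{Rud2} W. Rudin, Continuous functions on compact spaces without perfect subsets, Proc. Amer. Math. Soc. 8 (1957), 39--42.

\bibitem{Rush} D. Rush, B\'ezout domains with stable range 1, J. Pure Appl. Algebra 158 (2001), 309--324.

\bibitem{Stacks} The Stacks Project Authors, {\it The Stacks Project}, stacks.math.columbia.edu.

\bibitem{ZS} O. Zariski and P. Samuel, {\it Commutative algebra}, Vol. II, Graduate Texts in Mathematics 29, Springer, New York, 1975.

\end{thebibliography}

\end{document}
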